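\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On Lie nilpotent associative algebras over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital associative algebra over a commutative ring $R$, generated by a set $X$. Dias and Krasilnikov proved that if $\frac13\in R$ then the identity $[a_1,\dots,a_n]=0$ holds in $A$ as soon as it holds for all $a_i\in X\cup X^2$. We determine what happens for every $R$. If $\frac13\notin R$ then their criterion remains true for $n\le5$ and is false for every $n\ge6$. It becomes true for all $R$ and $n$ when one entry of the commutator is allowed to lie in $X^3$. Moreover, if the Lie subalgebra generated by $X\cup X^2$ is nilpotent of class $c$ then $A$ is Lie nilpotent of class $c$ or $c+1$. The value $c+1$ can occur exactly when $c\ge5$ and $\frac13\notin R$.
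\end{abstract}

\maketitle

\section{Introduction}

Nilpotency of a group or of a Lie algebra can be tested on generators: all commutators of length $n$ are trivial if the commutators of length $n$ in the generators are. For associative algebras this test fails, as the enveloping algebra of the Heisenberg Lie algebra shows. Dias and Krasilnikov found a substitute for it.

Throughout, $R$ is a unital associative and commutative ring and $A$ is a unital associative $R$-algebra generated by a set $X$. Commutators are left-normed, with $[a,b]=ab-ba$, and $X^k$ is the set of products of $k$ elements of $X$.

\begin{theorem}[{\cite[Theorem 1.1]{DiasK}}]\label{DK}
Suppose that $\frac13\in R$ and $n\ge2$. Then $[a_1,\dots,a_n]=0$ for all $a_i\in A$ if and only if
\begin{equation}\label{test}
[y_1,\dots,y_n]=0\quad\mbox{for all}\quad y_1,y_n\in X,\ \ y_2,\dots,y_{n-1}\in X\cup X^2 .
\end{equation}
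\end{theorem}

Our first result is a criterion with no hypothesis on $R$.

\begin{theorem}\label{criterion}
Let $R$ be arbitrary and let $n\ge3$. Then $[a_1,\dots,a_n]=0$ for all $a_i\in A$ if and only if $[y_1,\dots,y_n]=0$ for all
\[
y_1,y_n\in X,\qquad y_2,\dots,y_{n-2}\in X\cup X^2,\qquad y_{n-1}\in X\cup X^2\cup X^3 .
\]
\end{theorem}

The second result says exactly when the entry from $X^3$ is needed.

\begin{theorem}\label{when}
Fix $R$ and $n\ge2$. Condition $(\ref{test})$ implies the identity $[a_1,\dots,a_n]=0$ for every $R$-algebra $A$ and every generating set $X$ if and only if $\frac13\in R$ or $n\le5$.
\end{theorem}

Even when the test (\ref{test}) gives the wrong class, it is wrong by only one.

\begin{corollary}\label{class}
If the Lie subalgebra of $A$ generated by $X\cup X^2$ is nilpotent of class $c\ge1$ then $A$ is Lie nilpotent of class $c$ or $c+1$. For given $R$ and $c$, the value $c+1$ is attained by some $A$ and $X$ if and only if $c\ge5$ and $\frac13\notin R$.
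\end{corollary}

Lie nilpotent associative rings go back to Jennings \cite{Jennings}, and much of the recent work on them stems from the paper of Feigin and Shoikhet \cite{FS}. Let $T^{(n)}$ be the two-sided ideal of $A$ generated by all commutators $[a_1,\dots,a_n]$ $(a_i\in A)$. Over an arbitrary $R$, explicit generators of $T^{(n)}$ were found for $n=3$ \cite{Latyshev63}, $n=4$ \cite{DK15} and $n=5$ \cite{CK}. For general $n$ the best result known to us is Theorem \ref{DK}. Its proof rests on the inclusion $[T^{(n-2)},A,A]\subseteq T^{(n)}$, which can fail when $\frac13\notin R$ because of the $3$-torsion found in \cite{Kras}.

As in \cite{DiasK}, let $I^{(n)}$ be the two-sided ideal generated by
\[
S^{(n)}=\bigl\{[y_1,\dots,y_n]\mid y_1,y_n\in X;\ y_2,\dots,y_{n-1}\in X\cup X^2\bigr\}.
\]
Clearly, $I^{(2)}=T^{(2)}$. The \textit{degree} of an expression such as $[y_1,\dots,y_n]$ is the total number of factors from $X$ in it. The following theorem contains Theorems \ref{DK} and \ref{criterion}.

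\begin{theorem}\label{generators}
Let $R$ be arbitrary and let $n\ge3$.
\begin{enumerate}[\rm(i)]
\item The ideal $T^{(n)}$ is generated by $S^{(n)}$ together with the products
\begin{equation}\label{products}
s\,[x_1,x_2,x_3]\qquad(s\in S^{(n-1)},\ x_i\in X).
\end{equation}
It is also generated by $S^{(n)}$ together with the commutators
\begin{equation}\label{cubic}
[y_1,\dots,y_{n-2},x_1x_2x_3,x_4]\qquad(y_1,x_i\in X;\ y_2,\dots,y_{n-2}\in X\cup X^2).
\end{equation}
In both cases the generators of degree at most $2n-2$ suffice.
\item $T^{(n+1)}+3\,T^{(n)}\subseteq I^{(n)}\subseteq T^{(n)}$.
\item If $n\le5$ or $|X|\le3$ then $I^{(n)}=T^{(n)}$.
\end{enumerate}
\end{theorem}

Let $J^{(n)}\supseteq I^{(n)}$ be the ideal generated by all $[y_1,\dots,y_n]$ with $y_1,\dots,y_n\in X\cup X^2$. The negative statements above come from the next theorem.

\begin{theorem}\label{example}
Let $F$ be a field of characteristic $3$ and let $n\ge6$. In the free algebra $F\langle x_1,\dots,x_{n+2}\rangle$ the product
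\[
[x_1,\dots,x_{n-1}]\,[x_n,x_{n+1},x_{n+2}]
\]
belongs to $T^{(n)}$ but not to $J^{(n)}$.
\end{theorem}

Theorem \ref{when} and Corollary \ref{class} follow at once. Their positive parts are given by Theorem \ref{generators} (ii) and (iii). If $\frac13\notin R$ then $R$ has a residue field $F$ of characteristic $3$. For $n\ge 6$, the $R$-algebra $F\langle x_1,\dots,x_{n+2}\rangle/J^{(n)}$ satisfies (\ref{test}) and has $T^{(n)}\ne0$. By Theorem \ref{generators} (ii), its class is exactly $n$, while its Lie subalgebra generated by $X\cup X^2$ has class exactly $n-1$.

The construction used for Theorem \ref{example} also gives the following.

\begin{corollary}\label{torsion}
Let $k\ge6$ and $|X|\ge k+1$. For distinct $x_i\in X$, the product $[x_1,\dots,x_{k-2}][x_{k-1},x_k,x_{k+1}]$ has order $3$ in the additive group of $\mathbb Z\langle X\rangle/T^{(k)}$.
\end{corollary}

\noindent\textbf{Remarks.}
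1. By Corollary \ref{class}, a finitely generated associative algebra over any $R$ is Lie nilpotent if all its finitely generated Lie subalgebras are nilpotent. (If $A$ has no unit, adjoin one.) This answers a question of Sysak \cite[Question 3.1]{Sysak}, which was answered for $\frac13\in R$ in \cite[Section 1, Remark 5]{DiasK}.

2. The bound $2n-2$ is sharp for the free algebra of rank at least $2$ over any $R\neq 0$. Indeed, map this algebra onto the graded algebra $U$ generated by $a,b$ subject to the condition that $c=[a,b]$ is central. Then $T^{(n)}(U)\subseteq c^{n-1}U$ contains no non-zero element of degree less than $2n-2$, whereas $[a,ab,\dots,ab,b]=c^{n-1}\ne0$.

3. Deryabina and Krasilnikov \cite[Conjecture 1.2]{DK19} conjectured that, in general, $T^{(i)}T^{(j)}\nsubseteq T^{(i+j-1)}$ when $i,j>1$, one of $i,j$ is odd and $(i,j)\ne(3,3)$. They also recorded as open the existence of torsion in $\mathbb Z\langle X\rangle/T^{(k)}$ for $k\ge6$. Corollary \ref{torsion} shows that such torsion exists and, together with \cite{Kras}, proves the conjecture for $j=3$. We do not prove the remaining cases. Nor do we determine the least $|X|$ for which $I^{(n)}\ne T^{(n)}$ is possible; for $n\ge6$ it lies between $4$ and $n+2$.

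4. Our proof does not use Theorem \ref{DK}. Its main tool, Lemma \ref{transfer}, is a linearized mirror image of an identity of Arbesfeld and Jordan \cite[Lemma 3.1]{AJ}. They work in characteristic $0$ and move factors towards the innermost bracket. We move them towards the outermost bracket and control the error over $\mathbb Z$. The skew-symmetry argument in Lemma \ref{levels} extends one from \cite{Kras,DK19,DiasK}. The case $|X|\le3$ of Theorem \ref{generators} (iii) should be compared with the product theorem of Pchelintsev \cite{Pch} for algebras of rank $3$.

\section{Preliminaries}

Let $L_1=A$ and $L_{k+1}=[L_k,A]$; products and commutators of submodules denote linear spans. Then $L_{k+1}\subseteq L_k$, $[L_i,L_j]\subseteq L_{i+j}$ and $T^{(k)}=L_kA=AL_k$. Put
\[
P_m=L_m+\sum_{i+j=m}L_iL_j\qquad(i,j\ge1).
\]
By the Leibniz rule, $[P_m,A]\subseteq P_{m+1}$. We will use the identities
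\begin{gather}
[u,ab]=[u,a]b+[u,b]a-[u,b,a],\label{uab}\\
[a,b,c,d]=[a,b,d,c]-[c,d,a,b]+[c,d,b,a]\label{four}
\end{gather}
and the polynomial $g(a,b,c,d)=[a,b][c,d]+[a,c][b,d]$.

A function is called \textit{skew} in some of its arguments if it changes sign whenever two of them are interchanged. The following facts are known and hold over any $R$.

\begin{lemma}\label{known}
Let $u\in L_k$ $(k\ge1)$ and $a,b,c,d\in A$.
\begin{enumerate}[\rm(i)]
\item $T^{(i)}T^{(j)}\subseteq T^{(i+j-2)}$ for $i,j\ge2$ {\rm(\cite[Lemma 1]{Latyshev65}, \cite[Theorem 3.2]{GL})}.
\item $g(u,a,b,c)\in T^{(k+2)}$ {\rm(\cite[Lemma 2.6]{DiasK})}.
\item Modulo $T^{(k+3)}$, the product $[u,a][b,c,d]$ is skew in $a,b,c,d$ and is annihilated by $3$ {\rm(\cite[Corollaries 2.2 and 2.3]{DK19}; the last assertion is due to Levin and Sehgal \cite{LS})}.
\item $T^{(3)}T^{(3)}\subseteq T^{(5)}$ {\rm(\cite[Lemma 2.1]{CK})}.
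\end{enumerate}
\end{lemma}

Our first lemma reduces any product of two commutators to products with one short factor.

\begin{lemma}\label{levels}
For $m\ge5$ we have $P_m\subseteq L_{m-1}+L_{m-1}L_1+L_{m-2}L_2+L_{m-3}L_3$.
\end{lemma}

\begin{proof}
Put $M_j=L_{m-1}+\sum_{l=1}^jL_{m-l}L_l$. Since $L_m$ and $L_1L_{m-1}$ lie in $M_1$, it suffices to prove that $L_{m-j}L_j\subseteq M_{j-1}$ for $4\le j\le m-2$.

Let $u\in L_{m-j-1}$. The commutator $[u,ab,w_1,\dots,w_{j-1}]$ lies in $L_{m-1}$. Expanding it by (\ref{uab}) and the Leibniz rule, we obtain
\[
[u,a][b,w_1,\dots,w_{j-1}]+[u,b][a,w_1,\dots,w_{j-1}]\in M_{j-1}.
\]
Fix $u$ and $w_4,\dots,w_{j-1}$, and let $\varphi(a,b,c,d,e)$ be the class of $[u,a][b,c,d,e,w_4,\dots,w_{j-1}]$ modulo $M_{j-1}$. Then $\varphi$ is skew in $a,b$ and in $b,c$, hence in its first three arguments. The Jacobi identity gives
\[
\varphi(a,b,c,d,e)=-\varphi(a,c,d,b,e)-\varphi(a,d,b,c,e).
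\]
In each term on the right, $a$ and $d$ are among the first three arguments. Hence $\varphi$ is skew in $a,d$, and so in its first four arguments. The last equality now reads $3\varphi=0$. Next, by (\ref{four}),
\[
\varphi(a,b,c,d,e)=\varphi(a,b,c,e,d)-\varphi(a,d,e,b,c)+\varphi(a,d,e,c,b).
\]
In each term on the right, $a$ and $e$ are among the first four arguments. Hence $\varphi$ is skew in all five, and the equality reads $4\varphi=0$. Thus $\varphi=0$.
\end{proof}

\begin{lemma}\label{transfer}
Let $u\in L_k$ and $a,b,c,d,e,w\in A$. Modulo $P_{k+4}$ we have
\begin{equation}\label{move}
\begin{aligned}
{}[u,abc,w]\equiv{}&[u,ab,cw]+[u,ac,bw]+[u,bc,aw]\\
&-[u,a,bcw]-[u,b,acw]-[u,c,abw],
\end{aligned}
\end{equation}
and modulo $P_{k+5}$ we have
\begin{equation}\label{twosquares}
\begin{aligned}
{}[u,ab,cd,e]\equiv{}&g(b,c,d,e)[u,a]+g(a,c,d,e)[u,b]+g([u,a],c,d,e)\,b\\
&+g([u,b],c,d,e)\,a+[u,ab,c,e]\,d+[u,ab,d,e]\,c .
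\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
First regard $u,a,b,\dots$ as free generators of a free ring. Let $\Phi_p$ be the additive span of the products of at most $p$ Lie monomials in these generators. Then $\Phi_p\Phi_q\subseteq\Phi_{p+q}$ and $[\Phi_p,\Phi_q]\subseteq\Phi_{p+q-1}$. The associated graded ring is therefore commutative, and the commutator induces a Poisson bracket $\{\ ,\ \}$ on it.

All terms of (\ref{move}) and (\ref{twosquares}) are multilinear and lie in $\Phi_3$. A multilinear element of $\Phi_2$ in $r$ generators, one of which is $u$, takes values in $P_{k+r-1}$ when $u\in L_k$. So it suffices to check that (\ref{move}) and (\ref{twosquares}) are equalities in a Poisson ring.

The Leibniz rule and $\{b,c\}+\{c,b\}=0$ give
\[
\{vbc,w\}=\{vb,cw\}+\{vc,bw\}-\{v,bcw\}.
\]
Take $v=\{u,a\}$ and add the two analogous equalities in which $a$ is interchanged with $b$ and with $c$. Since $\{u,\cdot\}$ is a derivation, the sum is (\ref{move}).

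For (\ref{twosquares}), put $v=\{u,ab\}$. Then
\begin{gather*}
\{v,cd,e\}=\{v,c,e\}d+\{v,d,e\}c+\{v,c\}\{d,e\}+\{v,d\}\{c,e\},\\
\{v,c\}=\{u,a\}\{b,c\}+\{u,b\}\{a,c\}+\{u,a,c\}b+\{u,b,c\}a .
\end{gather*}
Substituting the second formula and its analogue for $\{v,d\}$ into the last two terms of the first, we obtain (\ref{twosquares}).
\end{proof}

The next lemma is needed only for the degree bound.

\begin{lemma}\label{g}
For $k\ge2$ and $a,b,c,d\in A$ we have $g(a,b,c,d)\,T^{(k)}\subseteq T^{(k+2)}$.
\end{lemma}

\begin{proof}
Let $v\in L_k$ and work modulo $T^{(k+2)}$. By Lemma \ref{known} (iii), $v[p,b,c]\equiv v[b,c,p]$ for all $p\in A$. By Lemma \ref{known} (i), $vat\equiv avt$ for all $t\in L_3$. Therefore
\[
v[ad,b,c]\equiv v[b,c,ad]=v[b,c,a]d+va[b,c,d]\equiv v[a,b,c]d+va[d,b,c].
\]
On the other hand, $[ad,b,c]=[a,b,c]d+a[d,b,c]-g(a,b,c,d)$. Hence $v\,g(a,b,c,d)\equiv0$. Finally, $[v,L_2]\subseteq L_{k+2}$, so $g(a,b,c,d)\,v\equiv0$ as well.
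\end{proof}

\section{Proof of Theorem \ref{generators}}

All the assertions pass to homomorphic images, so we may assume that $A=R\langle X\rangle$ is free. Let $A_+$ be the ideal generated by $X$. For $k\ge2$ put
\[
N_k=T^{(k)}A_++T^{(k+1)}=T^{(k)}A_++A_+T^{(k)} .
\]
Then $T^{(k)}=L_k+N_k$ and $[T^{(k)},A]\subseteq N_k$. Induction on the degree gives the following graded form of Nakayama's lemma:
\begin{quote}
\textit{a set of homogeneous elements of $T^{(k)}$ that spans $T^{(k)}$ modulo $N_k$ generates $T^{(k)}$ as a two-sided ideal.}
\end{quote}

We record three inclusions. By Lemma \ref{levels},
\begin{equation}\label{inc1}
P_{n+2}\subseteq N_n+L_{n-1}L_3\qquad(n\ge3).
\end{equation}
Since $A_+L_3\subseteq L_3A_++L_4$, Lemma \ref{known} (i) gives
\begin{equation}\label{inc2}
N_{n-1}L_3\subseteq N_n\qquad(n\ge3).
\end{equation}
By Lemma \ref{known} (i) and (iv),
\begin{equation}\label{inc3}
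L_{n-2}L_3L_3\subseteq T^{(n-2)}T^{(5)}\subseteq T^{(n+1)}\subseteq N_n\qquad(n\ge4).
\end{equation}

\begin{proposition}\label{span}
For $n\ge3$, the ideal $T^{(n)}$ is spanned by $S^{(n)}$ modulo $N_n+L_{n-1}L_3$.
\end{proposition}

\begin{proof}
The identity $[ab,c]=[a,bc]+[b,ca]$ shows that $L_2=[X,A]$. Hence $L_n$ is spanned by the commutators $[x,w_2,\dots,w_n]$, where $x\in X$ and the $w_i$ are non-empty words in $X$. We use induction on the sequence of lengths $(|w_2|,\dots,|w_{n-1}|)$, ordered lexicographically.

Suppose that $|w_{k+1}|\ge3$ for some $k$ with $1\le k\le n-2$. Write $w_{k+1}=abc$ with non-empty words $a,b,c$. Apply (\ref{move}) with $u=[x,w_2,\dots,w_k]$ and $w=w_{k+2}$, and commute the result successively with $w_{k+3},\dots,w_n$. Modulo $P_{n+2}$, this expresses our commutator through six commutators with smaller sequences of lengths. By (\ref{inc1}), the induction hypothesis applies.

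It remains to consider the case $w_2,\dots,w_{n-1}\in X\cup X^2$. If $w_n\in X$, the commutator lies in $S^{(n)}$. If $|w_n|\ge2$, it lies in $N_n$ by (\ref{uab}).
\end{proof}

\begin{lemma}\label{letters}
For $n\ge3$, the module $L_{n-1}L_3$ is spanned modulo $N_n$ by the products $(\ref{products})$.
\end{lemma}

\begin{proof}
For $n=3$ we have $L_2L_3\subseteq N_3$. Let $n\ge4$. By Proposition \ref{span} for $n-1$, together with (\ref{inc2}) and (\ref{inc3}), the module $L_{n-1}L_3$ is spanned modulo $N_n$ by the products $[u,x][p,q,r]$. Here $[u,x]\in S^{(n-1)}$, $u\in L_{n-2}$, and $p,q,r$ are non-empty words.

By Lemma \ref{known} (iii), such a product is skew in $x,p,q,r$ modulo $T^{(n+1)}$. If one of the words, say $p$, has length at least $2$, then $[u,p]\in N_{n-1}$ by (\ref{uab}). In that case
\[
[u,x][p,q,r]\equiv-[u,p][x,q,r]\equiv0\pmod{N_n}
\]
by (\ref{inc2}). The words $q$ and $r$ are treated in the same way.
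\end{proof}

A product (\ref{products}) has degree at most $2n-1$. The next lemma disposes of those of degree exactly $2n-1$.

\begin{lemma}\label{top}
Let $n\ge3$ and $s=[x,y_2,\dots,y_{n-2},x']$, where $x,x'\in X$ and all $y_i\in X^2$. Then $sL_3\subseteq N_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=3$ is clear, and the case $n=4$ follows from Lemma \ref{known} (iv).

Let $n\ge5$. Write $s=[u,ab,cd,e]$ with $u=[x,y_2,\dots,y_{n-4}]$ and $a,b,c,d,e\in X$, and apply (\ref{twosquares}) with $k=n-4$. The last four terms there lie in $N_{n-1}$, by Lemma \ref{known} (ii) and the definition of $N_{n-1}$. The error lies in $P_{n+1}\subseteq N_{n-1}+L_{n-2}L_3$. By (\ref{inc2}) and (\ref{inc3}), for $t\in L_3$ we obtain
\[
st\equiv g(b,c,d,e)\,[u,a]\,t+g(a,c,d,e)\,[u,b]\,t\pmod{N_n}.
\]
By the induction hypothesis, $[u,a]t$ and $[u,b]t$ lie in $N_{n-2}$. By Lemma \ref{g}, left multiplication by a value of $g$ maps $N_{n-2}$ into $N_n$.
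\end{proof}

\begin{proof}[Proof of Theorem \ref{generators}]
(i) The products (\ref{products}) lie in $T^{(n)}$ by Lemma \ref{known} (i). By Proposition \ref{span} and Lemmas \ref{letters} and \ref{top}, the set $S^{(n)}$ and the products (\ref{products}) of degree at most $2n-2$ span $T^{(n)}$ modulo $N_n$. Hence they generate $T^{(n)}$. The elements of $S^{(n)}$ also have degree at most $2n-2$.

Now let $u\in L_{n-2}$ and $b=[x_1,x_2]$. By (\ref{uab}),
\[
[u,xb,x_3]=[u,x][b,x_3]+[u,x,x_3]b+[u,b][x,x_3]+[u,b,x_3]x-[u,b,x,x_3].
\]
The last four terms lie in $N_n$. Thus
\[
[u,x][x_1,x_2,x_3]\equiv[u,xx_1x_2,x_3]-[u,xx_2x_1,x_3]\pmod{N_n},
\]
so the products (\ref{products}) can be replaced by commutators (\ref{cubic}) of the same degree.

(ii) By (i), the ideal $T^{(n+1)}$ is generated by $S^{(n+1)}$ and the products $s[x_1,x_2,x_3]$ with $s\in S^{(n)}$. These products lie in $I^{(n)}$. An element of $S^{(n+1)}$ has the form $[y_1,\dots,y_n,x]$, and $[y_1,\dots,y_n]\in I^{(n)}$ by the Leibniz rule applied to $y_n$. Hence $T^{(n+1)}\subseteq I^{(n)}$.

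By Lemma \ref{known} (iii), three times any product (\ref{products}) lies in $T^{(n+1)}$. Together with (i), this gives $3\,T^{(n)}\subseteq I^{(n)}$.

(iii) Suppose that $|X|\le3$. In a product $[u,x][x_1,x_2,x_3]$ of the form (\ref{products}), two of $x,x_1,x_2,x_3$ coincide. By Lemma \ref{known} (iii), the product is annihilated modulo $T^{(n+1)}$ by both $2$ and $3$. So it lies in $T^{(n+1)}\subseteq I^{(n)}$.

Suppose that $n\le5$. By Proposition \ref{span}, it suffices to show that $L_{n-1}L_3\subseteq N_n$. This is clear for $n=3$ and follows from Lemma \ref{known} (iv) for $n=4$.

For $n=5$, let $\varphi$ be the class of $[a,b,c,d][p,q,r]$ modulo $N_5$. By Lemma \ref{known} (iv), $\bigl[[a,b,c][p,q,r],d\bigr]\in[T^{(5)},A]\subseteq N_5$. Hence
\[
[a,b,c,d][p,q,r]\equiv-[a,b,c][p,q,r,d]\equiv-[p,q,r,d][a,b,c]\pmod{N_5}.
\]
By Lemma \ref{known} (iii), $\varphi$ is skew in $a,b,c,d$ and $3\varphi=0$. Then (\ref{four}) gives $4\varphi=0$, so $\varphi=0$.
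\end{proof}

\section{Proofs of Theorem \ref{example} and of Corollary \ref{torsion}}

Let $F$ be a field of characteristic $3$, let $X=\{x_1,\dots,x_{n+2}\}$ and let $A=F\langle X\rangle$. Let $\mathcal L=\bigoplus_k\mathcal L_k$ be the free Lie algebra generated by $X$ in $A$, graded by degree. Write $a\circ b=ab+ba$.

By the Poincar\'e--Birkhoff--Witt theorem, the map $l\cdot l'\mapsto l\circ l'$ identifies the $\mathcal L$-module $\Sym^2\mathcal L$ with $\mathcal L\circ\mathcal L$. Let $\mathcal M$ be its submodule generated by the elements $x_i\circ x_j$. We first reduce the problem to one about $\Sym^2\mathcal L$.

\begin{lemma}\label{reduction}
Let $l,l'\in\mathcal L$ be such that $ll'$ is multilinear of degree $n+2$.
\begin{enumerate}[\rm(i)]
\item If $ll'\in J^{(n)}$ then $l\circ l'\in\mathcal M+\mathcal L_1\circ\mathcal L+\mathcal L_2\circ\mathcal L$.
\item If $ll'\in T^{(n+1)}$ then $l\circ l'\in\mathcal M+\mathcal L_1\circ\mathcal L$.
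\end{enumerate}
\end{lemma}

\begin{proof}
Let $*$ be the anti-automorphism of $A$ with $x_i^*=-x_i$, and put $\pi(a)=a+a^*$. Then $v^*=-v$ for $v\in\mathcal L$, so $\pi(vv')=v\circ v'$ for $v,v'\in\mathcal L$. It is therefore enough to apply $\pi$ to spanning sets of the multilinear components of degree $n+2$ of the two ideals.

(i) Since $2xx'=x\circ x'+[x,x']$, the ideal $J^{(n)}$ lies in the ideal generated by the commutators $r$ with $n$ entries from $X\cup(X\circ X)$. So we must consider the elements $wrw'$, where $r$ has $k\le2$ entries from $X\circ X$ and $w,w'$ are words of total length $2-k$.

Let $k=2$. The Lie automorphism $a\mapsto-a^*$ fixes each $x_i$ and changes the sign of each $x_i\circ x_j$. Hence it fixes $r$, and $\pi(r)=0$.

Let $k=1$. By the Jacobi identity, $r$ is a linear combination of commutators that begin with the entry from $X\circ X$. So $r\in\mathcal M$ and $r^*=r$. Hence $\pi(xr)=-\pi(rx)=[x,r]\in\mathcal M$.

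Let $k=0$, so that $r\in\mathcal L_n$. The elements $xrx'$ and $rxx'$ differ from $xx'r$ by elements of $\mathcal L_1\mathcal L+\mathcal L\mathcal L_1$, which $\pi$ maps into $\mathcal L_1\circ\mathcal L$. Finally,
\[
2\pi(xx'r)=2(xx'r-rx'x)=[x\circ x',r]+[x,x']\circ r\in\mathcal M+\mathcal L_2\circ\mathcal L .
\]

(ii) The multilinear component of degree $n+2$ of $T^{(n+1)}$ is spanned by elements of $\mathcal L_1\mathcal L+\mathcal L\mathcal L_1$ and by commutators with one entry from $X\circ X$ and $n$ entries from $X$. The latter lie in $\mathcal M$, where $\pi$ is multiplication by $2$.
\end{proof}

We will construct a linear function that separates $l\circ l'$ from these subspaces. We use the classical fact that in characteristic $3$ the super Jacobi identity does not force $[\xi,\xi,\xi]=0$ for an odd element $\xi$.

Let $\mathfrak l$ be the superspace with basis $\xi,h,t,c_i,z_j,w_{ij}$ $(i,j\ge0)$. The elements $\xi,t$ are odd, $h$ is even, and $c_i,z_j,w_{ij}$ have the parities of $i,j,i+j$. Let $\mathfrak n$ be the span of all $c_i,z_j,w_{ij}$. Define a super-anticommutative bracket on $\mathfrak l$ by
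\begin{gather*}
[\xi,\xi]=h,\quad[h,\xi]=t,\quad[c_i,z_j]=w_{ij},\quad[c_i,\xi]=c_{i+1},\quad[z_j,\xi]=z_{j+1},\\
[w_{ij},\xi]=w_{i,j+1}+(-1)^jw_{i+1,j},\qquad[v,h]=2[v,\xi,\xi]\quad(v\in\mathfrak n),
\end{gather*}
all remaining brackets of basis elements being zero. This bracket satisfies
\[
[[v,v'],y]=[v,[v',y]]+(-1)^{|v'||y|}[[v,y],v'] .
\]
Indeed, on the span of $\xi,h,t$ the only non-trivial instance is $3t=0$, and on $\mathfrak n$ all triple brackets vanish. The algebra $\mathfrak l$ is the semidirect product in which $\xi,h,t$ act on $\mathfrak n$ as $D,2D^2,0$, where $D$ is an odd derivation.

The supersymmetric square $\Sym^2\mathfrak l$ is an $\mathfrak l$-module, with
\[
[v\cdot v',y]=v\cdot[v',y]+(-1)^{|v'||y|}[v,y]\cdot v' .
\]
Put $E_0=c_0\cdot\xi$ and $E_{i+1}=[E_i,\xi]$. By induction,
\begin{equation}\label{E}
E_{2r}=c_{2r}\cdot\xi+r\,c_{2r-2}\cdot t,\qquad
E_{2r+1}=c_{2r}\cdot h-c_{2r+1}\cdot\xi-r\,c_{2r-1}\cdot t .
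\end{equation}
Here and below, a term with a negative index has coefficient $0$ and is omitted.

Let $\Gamma$ be the Grassmann algebra on $e_1,e_2,\dots$. The Grassmann envelope $\mathfrak l_0\otimes\Gamma_0+\mathfrak l_1\otimes\Gamma_1$ is an ordinary Lie algebra. Map $\mathcal L$ to it by
\[
x_1\mapsto c_0\otimes1,\qquad x_2\mapsto z_0\otimes1,\qquad x_i\mapsto\xi\otimes e_i\quad(i\ge3).
\]
This induces an equivariant map $\Sym^2\mathcal L\to(\Sym^2\mathfrak l)\otimes\Gamma$. Taking the coefficient of $e_3\cdots e_{n+2}$, we obtain a linear map $\psi$ from the multilinear component of degree $n+2$ of $\Sym^2\mathcal L$ to $\Sym^2\mathfrak l$. Up to sign, $\psi$ evaluates a monomial at $x_1=c_0$, $x_2=z_0$, $x_3=\dots=x_{n+2}=\xi$.

Let $n\ge6$. Given scalars $\beta(i,j)$ for $i+j=n$ and $\tau(i,j)$ for $i+j=n-3$, define a linear function $f$ on $\Sym^2\mathfrak l$ by
\[
f(c_i\cdot z_j)=\beta(i,j),\qquad f(w_{ij}\cdot t)=\tau(i,j),
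\]
with $f=0$ on all other basis products. Interchanging the roles of $c$ and $z$ replaces $\beta,\tau$ by
\[
\beta'(i,j)=(-1)^{ij}\beta(j,i),\qquad\tau'(i,j)=-(-1)^{ij}\tau(j,i).
\]

\begin{lemma}\label{conditions}
Suppose that both pairs $(\beta,\tau)$ and $(\beta',\tau')$ satisfy
\begin{align}
&\beta(2r,j+1)=r\,\tau(2r-2,j)&&(2r+j=n-1),\label{A}\\
&\beta(2r,j+2)+(-1)^j\bigl(\beta(2r+1,j+1)-r\,\tau(2r-1,j)\bigr)=0&&(2r+j=n-2)\label{B}
\end{align}
for $r,j\ge0$. Suppose also that $\beta(i,j)=0$ whenever $i\le1$ or $j\le1$, and that
\begin{equation}\label{C}
\sum_{i=0}^n\binom{\lfloor n/2\rfloor}{\lfloor i/2\rfloor}\varepsilon_i\,\beta(i,n-i)=0,
\end{equation}
where $\varepsilon_i=0$ if $n$ is even and $i$ is odd, and $\varepsilon_i=1$ otherwise. Then $f\psi$ vanishes on the multilinear component of degree $n+2$ of $\mathcal M+\mathcal L_1\circ\mathcal L+\mathcal L_2\circ\mathcal L$.
\end{lemma}

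\begin{proof}
The images under $\psi$ of $\mathcal L_1\circ\mathcal L$ and $\mathcal L_2\circ\mathcal L$ are spanned by products having a factor $\xi,h,c_0,c_1,z_0,z_1$ or $w_{00}$. The function $f$ vanishes on all such products.

The multilinear component of $\mathcal M$ is spanned by the elements $[x_a\circ x_b,x_{k_1},\dots,x_{k_n}]$ with $a<b$. If $a\ge3$, the image is zero, since $\xi\cdot\xi=0$.

If $(a,b)=(1,2)$, the image is $\pm[c_0\cdot z_0,\xi,\dots,\xi]$. Commuting twice with $\xi$ is an even derivation, so the value of $f$ on this element is, up to sign, the sum in (\ref{C}).

If $a=1$ and $b\ge3$, the image is $\pm[E_p,z_0,\xi,\dots,\xi]$ for some $p$. Since $[v,z_j,\xi]=[v,z_{j+1}]\pm[v,\xi,z_j]$, this is a linear combination of the elements $[E_i,z_j]$ with $i+j=n-1$. We have
\[
[\xi,z_j]=-(-1)^jz_{j+1},\qquad[h,z_j]=-2z_{j+2}=z_{j+2}.
\]
Therefore, by (\ref{E}), the equality $f([E_i,z_j])=0$ is (\ref{A}) for $i=2r$ and (\ref{B}) for $i=2r+1$.

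The case $a=2$ gives the same conditions for $\beta',\tau'$.
\end{proof}

\begin{lemma}\label{solution}
For every $n\ge6$ the conditions of Lemma $\ref{conditions}$ have a solution with $\tau\ne0$.
\end{lemma}

\begin{proof}
Put $\sigma=\lfloor(n-1)/2\rfloor$. If $n$ is not divisible by $6$, so that $\sigma\ge3$, define
\[
\gamma_0=-(\sigma-1)(\sigma-2),\qquad\gamma_1=\sigma-2,\qquad\gamma_2=1,
\]
and $\gamma_r=0$ for all other $r\in\mathbb Z$. In characteristic $3$ we then have
\begin{equation}\label{gamma}
r\gamma_{r-1}+(\sigma-r)\gamma_r=0\quad\mbox{for all }r,\qquad\quad
\sigma\sum_r\binom{\sigma-1}{r}\gamma_r=3\binom\sigma3=0 .
\end{equation}

\textit{Case 1: $n=2\sigma+1$.} Define
\begin{align*}
&\tau(2r,2s)=\gamma_r&&(r+s=\sigma-1),\\
&\beta(2r,2s+1)=\beta(2r+1,2s)=r\gamma_{r-1}=-s\gamma_r&&(r+s=\sigma),
\end{align*}
and $\tau(i,j)=0$ for odd $i,j$. The two expressions for $\beta$ agree by (\ref{gamma}), and they show that $\beta(i,j)=0$ if $i\le1$ or $j\le1$.

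Conditions (\ref{A}) and (\ref{B}) for $(\beta,\tau)$ are immediate from the first expression. By the second, for $r+s=\sigma$ we have
\[
\beta'(2r,2s+1)=\beta'(2r+1,2s)=-r\gamma_s,\qquad\tau'(2r-2,2s)=-\gamma_s ,
\]
and $\tau'$ vanishes at odd arguments. So (\ref{A}) and (\ref{B}) hold for $(\beta',\tau')$. The sum in (\ref{C}) equals
\[
2\sum_r\binom\sigma r r\gamma_{r-1}=2\sigma\sum_r\binom{\sigma-1}r\gamma_r=0 .
\]
Finally, $\tau(4,2\sigma-6)=1$.

\textit{Case 2: $n=2\sigma+2$.} Put $\rho=\sigma+1$. If $6$ divides $n$, take $\gamma_0=1$ and $\gamma_r=0$ for $r\ne0$; in this case $\rho=0$ in $F$. Thus, for every even $n\geq 6$, the two expressions in (\ref{gamma}) vanish after multiplication by $\rho$. Define
\begin{align*}
&\tau(2r,2s+1)=-(s+1)\gamma_r,\qquad\tau(2r+1,2s)=(r+1)\gamma_r&&(r+s=\sigma-1),\\
&\beta(2r,2s)=-rs\,\gamma_{r-1}&&(r+s=\sigma+1),\\
&\beta(2r+1,2s+1)=\rho r\gamma_{r-1}=-\rho s\gamma_r&&(r+s=\sigma).
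\end{align*}
Again $\beta(i,j)=0$ if $i\le1$ or $j\le1$.

Let $r+s=\sigma$. Both sides of (\ref{A}) with $j=2s+1$ equal $-r(s+1)\gamma_{r-1}$. The left side of (\ref{B}) with $j=2s$ is
\[
r\gamma_{r-1}\bigl(-(s+1)+\rho-r\bigr)=0 .
\]
Further,
\begin{gather*}
\beta'(2r,2s+2)=-r(s+1)\gamma_s,\qquad\beta'(2r+1,2s+1)=\rho r\gamma_s,\\
\tau'(2r-2,2s+1)=-(s+1)\gamma_s,\qquad\tau'(2r-1,2s)=r\gamma_s .
\end{gather*}
So the same computation, with $\gamma_s$ in place of $\gamma_{r-1}$, applies to $(\beta',\tau')$. The sum in (\ref{C}) equals
\[
-\sum_r\binom\rho r r(\rho-r)\gamma_{r-1}=-\rho\sigma\sum_r\binom{\sigma-1}r\gamma_r=0 .
\]
If $6$ divides $n$ then $\tau(1,2\sigma-2)=1$. Otherwise $\tau(5,2\sigma-6)-\tau(4,2\sigma-5)=\rho\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The product in the theorem lies in $T^{(n)}$ by Lemma \ref{known} (i). Take $f$ as in Lemma \ref{solution}, and choose $i,j$ with $\tau(i,j)\ne0$. Put
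\[
l=\bigl[[x_1,x_3,\dots,x_{i+2}],[x_2,x_{i+3},\dots,x_{n-1}]\bigr],\qquad l'=[x_n,x_{n+1},x_{n+2}].
\]
Then $\psi(l\circ l')=\pm w_{ij}\cdot t$, so $f\psi(l\circ l')\ne0$. By Lemmas \ref{reduction} (i) and \ref{conditions}, $ll'\notin J^{(n)}$.

Now $l$ is a linear combination of left-normed commutators in which each of $x_1,\dots,x_{n-1}$ occurs once, and $J^{(n)}$ is invariant under permutations of $X$. Hence $[x_1,\dots,x_{n-1}]\,l'\notin J^{(n)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
By Lemma \ref{known} (iii), three times the given product lies in $T^{(k)}$. It remains to show that the product is not in $T^{(k)}$ over a field of characteristic $3$. Put $n=k-1$. If $k\ge7$, this follows from Theorem \ref{example}, because $T^{(n+1)}\subseteq I^{(n)}\subseteq J^{(n)}$.

Let $k=6$. Define $\psi$ as before, but now using $x_1\mapsto c_0\otimes1$ and $x_i\mapsto\xi\otimes e_i$ for $2\le i\le7$. It maps the multilinear component of degree $7$ of $\mathcal M$ into the span of
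\[
E_5=c_4\cdot h-c_5\cdot\xi-2\,c_3\cdot t .
\]
Put $f(c_3\cdot t)=1$ and $f(c_4\cdot h)=2$, with $f=0$ on all other basis products. Then $f\psi$ vanishes on the multilinear component of $\mathcal M+\mathcal L_1\circ\mathcal L$, but not on $[x_1,x_2,x_3,x_4]\circ[x_5,x_6,x_7]$. Lemma \ref{reduction} (ii) completes the proof.
\end{proof}

\end{document}
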